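\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\wcol}{\mathsf{wcol}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Degree Reduction for\\ Subgraph-Hitting Problems in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lokshtanov, Panolan, Saurabh, Xue and Zehavi proved that \textsc{(Induced) Subgraph Hitting} on a hereditary class of bounded expansion reduces, in linear time and with a loss of $1+\eps$, to the bounded-degree graphs of the class. We give a short proof of this theorem in full generality, including induced and disconnected patterns. We run the textbook branching algorithm to constant depth in each cluster of a sparse cover, and keep the vertices that it sees. Only $O(\opt)$ vertices are kept, so few of them have high degree, and a solution for the kept vertices extends to the whole graph in one step. This replaces the sunflower arguments, the two iterative procedures and the first-order encoding of the original proof.
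\end{abstract}

\section{Introduction}

In a vertex-deletion problem, one removes as few vertices as possible from a graph so that the rest has a prescribed property. When the property is given by finitely many forbidden subgraphs, or forbidden induced subgraphs, we get the following problem.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{(Induced) Subgraph Hitting}\\
\textbf{Input:} A graph $G$ and a finite family $\F$ of nonempty graphs, the \emph{patterns}.\\
\textbf{Goal:} Find a smallest set of vertices that meets every (induced) subgraph of $G$ isomorphic to a pattern.}}
\medskip

Particular choices of $\F$ give \textsc{Vertex Cover}, \textsc{Triangle Hitting}, \textsc{Cluster Vertex Deletion} and \textsc{Component Order Connectivity}. This paper gives a short proof that, on sparse graph classes, it is enough to approximate such problems on graphs of bounded degree.

\medskip
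\noindent{\bf Background.}
On planar graphs, approximation schemes come from Baker's layering technique~\cite{Baker}. The classes of \emph{bounded expansion} of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{GradI} are far more general. They include the classes of bounded degree, where \textsc{Vertex Cover} is already APX-hard~\cite{PY}. Dvo\v{r}\'ak, Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{DLPSXZ} discovered that bounded-degree instances are the only obstacle to an approximation scheme. Theirs is the only earlier proof that we know of. Appendix~\ref{sec-related} discusses related kernelization results.

\subsection{Our results}

We reprove their main theorem. A class is \emph{hereditary} if it contains all induced subgraphs of its members.

\begin{theorem}[{\cite[Theorem 1.1]{DLPSXZ}}]\label{thm-main}
Fix a hereditary class $\GG$ of bounded expansion and a constant $c\ge1$. Suppose that, for every $\eps>0$, \textsc{(Induced) Subgraph Hitting} can be $(1+\eps)$-approximated in time $f_0(\eps,\F,\Delta)\cdot n^c$ on graphs in $\GG$ with $n$ vertices and maximum degree $\Delta$. Then there is a function $f$ such that it can be $(1+\eps)$-approximated on $\GG$ in time $f(\eps,\F)\cdot n^c$.
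\end{theorem}

Our proof cites two standard linear-time algorithms: one computes a weak coloring order, and the other tests for a small subgraph. The original proof uses both as well. The remaining parts compare as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.22\textwidth}p{0.39\textwidth}p{0.29\textwidth}}
\hline
Task & Proof in \cite{DLPSXZ} & This proof\\
\hline
Disconnected patterns & a packing lemma for each variant & one greedy argument\\
Shrinking the graph & iterated deletion of vertices made redundant by sunflowers & one search tree per cluster\\
Bounding the degree & sunflower lemma and weak reachability & summing the degrees\\
Lifting a solution & iterated closure, analyzed by induction over the deletions & one threshold test\\
Linear running time & first-order encoding of sunflowers and dynamic model checking & the clusters have linear total size\\
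\hline
\end{tabular}
\end{center}

The linear-size lossy kernel of \cite[Theorem 1.2]{DLPSXZ} follows from the same argument (Corollary~\ref{cor-kernel}).

\section{Our techniques}

The proof in~\cite{DLPSXZ} bounds the degree first and deduces a bound on the size of the graph. We go in the opposite direction. A sparse graph with $O(\opt)$ vertices has $O(\opt)$ edges, so all but $\eps\cdot\opt$ of its vertices have bounded degree. It therefore suffices to shrink the instance to $O(\opt)$ vertices.

Suppose that the patterns are connected. A weak coloring order assigns to each vertex $z$ a \emph{cluster} $C_z$ with \emph{center} $z$. Each vertex lies in a bounded number of clusters, and each copy of a pattern lies in a cluster whose center it contains. In every cluster we keep a constant number of vertices, enough to test whether a set of at most $t$ vertices hits all copies there. A cluster without copies needs no such vertices, and only $O(\opt)$ clusters contain a copy.

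Now solve the problem on the kept vertices. If the solution has at most $t$ vertices in a cluster, then it hits all copies in that cluster. For large $t$ the other clusters are few, and we add their centers.

\paragraph{Sources of the ideas.}
From~\cite{DLPSXZ} we take the use of weak coloring orders, the outline of the reduction to connected patterns, the deletion of high-degree vertices, and the addition of vertices that are weakly reachable from many solution vertices. A one-round form of this last step appears in their analysis of local search, under the name of \emph{rich} vertices. The clusters are those of the neighborhood covers of Grohe, Kreutzer and Siebertz~\cite{GKS}. Lemma~\ref{lem-tree} is the classical bounded search tree (see Cai~\cite{Cai}), read as a representative family in the manner of Monien~\cite{Monien}. The greedy procedure of Lemma~\ref{lem-component} resembles Dvo\v{r}\'ak's algorithm for domination~\cite{Dvorak}. Our contribution is to apply the search tree separately to each cluster, with a budget that does not depend on $\opt$.

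\section{Preliminaries}

\paragraph{Basic notations.}
Fix one of the two variants of the problem and a hereditary class $\GG$ of bounded expansion. Hidden constants may depend on $\GG$ and on the parameters in the subscript of $O(\cdot)$. Let $\gamma$ be the largest number of vertices of a pattern, or $2$ if that is larger.

A \emph{copy} of $F$ in $G$ is the vertex set of an (induced) subgraph of $G$ isomorphic to $F$. When $F$ is not named, we mean a copy of some pattern in $\F$. A \emph{solution} of $(G,\F)$ is a set of vertices that hits all copies, and $\opt(G,\F)$ is the least size of a solution. In both variants, the copies in $G[U]$ are exactly the copies in $G$ that are contained in $U$. Hence $\opt(G[U],\F)\le\opt(G,\F)$.

\paragraph{Bounded expansion and weak coloring numbers.}
A class has \emph{bounded expansion} if, for every $r$, there is a bound on the average degree of the graphs obtained from subgraphs of its members by contracting disjoint connected subgraphs of radius at most $r$. In particular, its $n$-vertex members have $O(n)$ edges.

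Let $\sigma$ be a linear order on $V(G)$. We write $\WR_r(G,\sigma,v)$ for the set of vertices $z$ such that some path of length at most $r$ from $v$ to $z$ has $z$ as its largest vertex. This set contains $v$. Put $\wcol_r(G,\sigma)=\max_v|\WR_r(G,\sigma,v)|$. The two results that we use are the following.

\begin{theorem}[{Dvo\v{r}\'ak \cite[Section 3]{Dvorak}, building on Zhu \cite{Zhu}}]\label{thm-order}
Given an $n$-vertex graph $G\in\GG$ and $r\ge1$, one can compute in $O_r(n)$ time an order $\sigma$ with $\wcol_r(G,\sigma)=O_r(1)$, together with all the sets $\WR_r(G,\sigma,v)$.
\end{theorem}

\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez \cite{GradII}]\label{thm-test}
Given an $n$-vertex graph $G\in\GG$ and a graph $F$, one can decide in $O_F(n)$ time whether $G$ has an (induced) subgraph isomorphic to $F$.
\end{theorem}

If a copy exists, we can also find one in linear time. While the graph has $m>\gamma$ vertices, split them into $\gamma+1$ nearly equal parts. A copy misses one of the parts, so Theorem~\ref{thm-test} finds a part whose deletion leaves a copy. Delete that part. It has at least $m/(2\gamma+2)$ vertices, so the costs of the rounds form a geometric series. Once $m\le\gamma$, use brute force.

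\paragraph{Search trees.}
The next lemma does not require the patterns to be connected.

\begin{lemma}\label{lem-tree}
Given $H\in\GG$ and an integer $t\ge0$, one can compute in $O_{\F,t}(|V(H)|)$ time a set $T(H,t)\subseteq V(H)$ such that
\begin{enumerate}
\item[(i)] $|T(H,t)|\le\gamma^{t+2}$, and $T(H,t)=\emptyset$ if $H$ has no copy;
\item[(ii)] if a set $S$ of at most $t$ vertices hits all copies contained in $T(H,t)$, then it hits all copies in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H$ has no copy, let $T(H,t)=\emptyset$. Otherwise find a copy $Z$ and let
\[
T(H,0)=Z,\qquad T(H,t)=Z\cup\bigcup_{v\in Z}T(H-v,t-1)\quad\text{for }t\ge1.
\]
There are at most $1+\gamma+\dots+\gamma^t\le\gamma^{t+1}$ calls. Each takes linear time and contributes at most $\gamma$ vertices, which gives the running time and (i).

For (ii), use induction on $t$. We may assume that $H$ has a copy. Then $S$ contains some $v\in Z$, so $t\ge1$. The set $S\setminus\{v\}$ hits all copies contained in $T(H-v,t-1)$, because these avoid $v$. By induction it hits all copies in $H-v$. Every other copy in $H$ contains $v$.
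\end{proof}

\section{Degree reduction and lossy kernels}

Let $(G,\F)$ be an instance with $G\in\GG$ and $n=|V(G)|$. We may assume that $0<\eps\le1$. Apply Theorem~\ref{thm-order} with $r=\gamma$, and write
\[
R(v)=\WR_\gamma(G,\sigma,v),\qquad b=\max_v|R(v)|=O_\F(1).
\]
Let $\max Z$ denote the largest vertex of $Z$ under $\sigma$. By the definition of $R(v)$,
\begin{equation}\label{eq-top}
\text{if $G[Z]$ is connected and $|Z|\le\gamma$, then $\max Z\in R(v)$ for every $v\in Z$.}
\end{equation}
In particular, a vertex has at most $b$ larger neighbors, so $G[U]$ has at most $b|U|$ edges for every $U$.

\subsection{Reducing to connected patterns}

\begin{lemma}\label{lem-component}
Let $F\in\F$, and let $H$ be an induced subgraph of $G$ with no copy of $F$. Then $F$ has a component whose copies in $H$ can all be hit by at most $\gamma b$ vertices.
\end{lemma}
\begin{proof}
We try to place the components of $F$ one at a time, starting with the graph $H$. If some unplaced component has no copy in the current graph, stop. Otherwise, among all copies of unplaced components in the current graph, choose a copy $Z$ with $\max Z$ as small as possible. Place the corresponding component on $Z$, and delete the vertices of $R(\max Z)$ from the current graph.

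Suppose that $Z$ is chosen before $Z'$. Then $\max Z\le_\sigma\max Z'$, since $Z'$ was a candidate when $Z$ was chosen. If $Z$ and $Z'$ shared a vertex or were joined by an edge, then \eqref{eq-top}, applied to $Z\cup Z'$, would give $\max Z'\in R(\max Z)$. But that set was deleted before $Z'$ was chosen. So the chosen copies are pairwise disjoint and nonadjacent.

If every component were placed, their union would be a copy of $F$ in $H$, in either variant. Hence the process stops at a component with no remaining copy, after deleting at most $\gamma b$ vertices.
\end{proof}

\begin{corollary}\label{cor-connected}
An approximation scheme on $\GG$ with running time $O_{\eps,\F}(n^c)$ for connected patterns yields one for arbitrary patterns.
\end{corollary}
\begin{proof}
Put $\opt=\opt(G,\F)$, $\alpha=|\F|\gamma b$ and $k=\lceil3\alpha/\eps\rceil$. Find by brute force an optimal solution $S_0$ for the constant-size graph $G[T(G,k)]$. We have $|S_0|\le\opt$. If $|S_0|\le k$, then $S_0$ solves $(G,\F)$ by Lemma~\ref{lem-tree}, and we return it. Otherwise $\opt>k$, so $\alpha\le(\eps/3)\,\opt$.

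In that case, consider the at most $\gamma^{|\F|}$ families $\F'$ formed by choosing one component of each pattern. Compute a $(1+\eps/3)$-approximate solution of each $(G,\F')$. All of them solve $(G,\F)$, and we return the smallest. To bound its size, take an optimal solution $S^*$ of $(G,\F)$, and apply Lemma~\ref{lem-component} to $G-S^*$ and each $F\in\F$. This gives a family $\F'$ with $\opt(G,\F')\le\opt+\alpha$. So the output has size at most $(1+\eps/3)^2\,\opt\le(1+\eps)\,\opt$.
\end{proof}

\subsection{Algorithm for connected patterns}

From now on the patterns are connected, and $\opt=\opt(G,\F)$. The \emph{cluster} of a vertex $z$ is $C_z=\{v:z\in R(v)\}$. Set
\[
\eta=\eps/5,\qquad t=\lceil b/\eta\rceil,\qquad d=\lceil 2b^2\gamma^{t+2}/\eta\rceil .
\]
Both $t$ and $d$ are $O_{\eps,\F}(1)$. Algorithm~\ref{alg} is the whole reduction. Its third line calls the scheme assumed in Theorem~\ref{thm-main}.

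\begin{algorithm}[ht]
\caption{\textsc{Solve}$(G,\F,\eps)$}\label{alg}
\begin{algorithmic}[1]
\State $W\gets\bigcup_{z\in V(G)}W_z$, where $W_z=T(G[C_z],t)$
\State $D\gets\{v\in W: v\text{ has more than $d$ neighbors in }W\}$
\State $S'\gets$ a $(1+\eta)$-approximate solution of $(G[W\setminus D],\F)$
\State $S\gets S'\cup D$ \Comment{a solution of $(G[W],\F)$}
\State $B\gets\{z\in V(G):|S\cap C_z|>t\}$
\State \Return $S\cup B$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

A vertex $v$ lies in exactly $|R(v)|$ clusters. Thus, for every $A\subseteq V(G)$,
\begin{equation}\label{eq-count}
\sum_{z\in V(G)}|A\cap C_z|\le b|A|.
\end{equation}

\begin{lemma}\label{lem-small}
$|W|\le b\gamma^{t+2}\,\opt$ and $|D|\le\eta\,\opt$.
\end{lemma}
\begin{proof}
Let $S^*$ be an optimal solution. If $W_z\ne\emptyset$, then $C_z$ contains a copy and therefore meets $S^*$. By \eqref{eq-count}, this happens for at most $b\,\opt$ vertices $z$. Since $|W_z|\le\gamma^{t+2}$, the first bound follows. The degrees in $G[W]$ sum to at most $2b|W|$, so $|D|\le2b|W|/d\le\eta\,\opt$.
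\end{proof}

\begin{lemma}\label{lem-lift}
Let $S$ be any solution of $(G[W],\F)$, and define $B$ as in line~5. Then $|B|\le\eta|S|$, and $S\cup B$ is a solution of $(G,\F)$.
\end{lemma}
\begin{proof}
By \eqref{eq-count} we have $t|B|\le b|S|$, so $|B|\le\eta|S|$.

Let $Z$ be a copy in $G$, and let $z=\max Z$. If $z\in B$, then $B$ hits $Z$. Otherwise $S\cap C_z$ has at most $t$ vertices. It hits all copies contained in $W_z$, because $W_z\subseteq W\cap C_z$. By Lemma~\ref{lem-tree}, it hits all copies in $G[C_z]$. One of these is $Z$, since $Z\subseteq C_z$ by \eqref{eq-top}.
\end{proof}

\subsection{Linear-time implementation}\label{sec-time}

We obtain the clusters by inverting the lists $R(v)$. By \eqref{eq-count}, their total size is at most $bn$. To build $G[C_z]$, mark the vertices of $C_z$ and scan their adjacency lists; over all $z$, each list is scanned at most $b$ times. Each $G[C_z]$ belongs to $\GG$, so Lemma~\ref{lem-tree} computes $W_z$ in $O_{\eps,\F}(|C_z|)$ time. One pass over the edges gives $D$ and $G[W\setminus D]$, and one pass over the clusters gives $B$. Hence everything except the call in line~3 takes $O_{\eps,\F}(n)$ time.

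\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Corollary~\ref{cor-connected} we may assume that the patterns are connected, and we run Algorithm~\ref{alg}. Since $\opt(G[W\setminus D],\F)\le\opt$, Lemma~\ref{lem-small} gives $|S|=|S'|+|D|\le(1+2\eta)\,\opt$. By Lemma~\ref{lem-lift}, the output is a solution of $(G,\F)$ of size at most
\[
(1+\eta)(1+2\eta)\,\opt\le(1+5\eta)\,\opt=(1+\eps)\,\opt .
\]
The graph $G[W\setminus D]$ belongs to $\GG$ and has maximum degree at most $d=O_{\eps,\F}(1)$. So line~3 takes time at most $\max_{\Delta\le d}f_0(\eta,\F,\Delta)\cdot n^c=O_{\eps,\F}(n^c)$. The other steps take linear time, and $c\ge1$.
\end{proof}

\paragraph{A variant with a smaller degree bound.}
Our threshold $d$ is exponential in $1/\eps$, whereas the one in~\cite{DLPSXZ} is polynomial. This makes no difference to Theorem~\ref{thm-main}, and an optional pruning step closes the gap. Among the copies contained in $W_z$, find by brute force a minimal subfamily with the same hitting sets of size at most $t$, and replace $W_z$ by its union. Property~(ii) of Lemma~\ref{lem-tree} is preserved. By minimality, for each member of the subfamily there is a set of at most $t$ vertices that misses this member and hits all the others. A theorem of Bollob\'as~\cite{Bollobas} states that such a family of sets of size at most $\gamma$ has at most $\binom{t+\gamma}{\gamma}$ members. So $\gamma^{t+2}$ can be replaced by $\gamma\binom{t+\gamma}{\gamma}$ in the definition of $d$ and in Lemma~\ref{lem-small}.

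\subsection{Lossy kernels}

\begin{corollary}[{cf.\ \cite[Theorem 1.2]{DLPSXZ}}]\label{cor-kernel}
Let $G$ come from a fixed class of bounded expansion, let $\F$ consist of connected graphs, and let $0<\eps\le1$. In $O_{\eps,\F}(n)$ time one can compute an induced subgraph $G'$ of $G$ with $O_{\eps,\F}(\opt(G,\F))$ vertices and edges, with the following property. For every $\beta\ge1$, a $\beta$-approximate solution of $(G',\F)$ can be extended in $O_{\eps,\F}(n)$ time to a $(1+\eps)\beta$-approximate solution of $(G,\F)$.
\end{corollary}
\begin{proof}
Closing a class under induced subgraphs preserves bounded expansion, so we may assume that it is hereditary. Take $G'=G[W\setminus D]$, whose size is bounded by Lemma~\ref{lem-small}. Given a $\beta$-approximate solution $S'$, run lines~4--6. By Lemmas~\ref{lem-small} and~\ref{lem-lift}, the result is a solution of size at most $(1+\eta)(\beta+\eta)\,\opt\le(1+\eps)\beta\,\opt$. Section~\ref{sec-time} gives the running times.
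\end{proof}

\appendix
\section{Other related works}\label{sec-related}

Ahn, Kim and Kwon~\cite{AKK} give exact linear kernels on classes of bounded expansion for a family of covering problems that includes hitting connected induced patterns. Their kernels are stated for the decision problem and with polynomial running time, while Theorem~\ref{thm-main} with $c=1$ calls for a linear-time reduction that preserves approximate solutions.

Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{LPSXZ} study \textsc{Subgraph Hitting} on classes with small separators. Using sunflowers and first-order model checking, they compute an induced subgraph on $k^{O(1)}$ vertices whose solutions of size at most $k$ solve the whole graph. This is the guarantee of Lemma~\ref{lem-tree}(ii), with a polynomial size bound. We need it only for constant budgets, where a plain search tree is enough.

\end{document}
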